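# Every complete metric space is the zero set of a quadratic map between Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov proved that every complete metric space is homeomorphic to the zero set of an entire map from a complex Hilbert space to a complex Banach space. We give a short, self-contained proof, consisting of one explicit embedding and three quadratic equations for its image. It also shows that the map can be taken of degree two and the target can be taken to be a Hilbert space. This answers two questions of Pestov.

## 1. Introduction

### Known results

Douady [2] showed that every compact metric space is homeomorphic to the zero set of a continuous polynomial map between complex Banach spaces. Pestov [5] extended this to all complete metric spaces, with an isometry in place of the homeomorphism. Ramis [7] realized the Cantor set as an algebraic subset of a Hilbert space. The strongest result I know for Hilbert domains is the main theorem of [6]:

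> **Pestov's theorem.** Every complete metric space is homeomorphic to the zero set of an entire map from a complex Hilbert space to a complex Banach space.

For separable spaces, Pestov also obtained a Hilbert target. He asked whether the target can always be a Hilbert space, and whether the map can always be a polynomial [6, §5, Questions 1 and 2].

The proof in [6] first realizes an interval as the maximal ideal space of the Sobolev algebra $W^{2,2}(0,1)$. This step uses Douady's construction, the Sobolev embedding theorem, and the maximal ideal spaces of $C^1$, $C^2$ and the Lipschitz algebra. Seven lemmas on unions, intersections and products of zero sets then lead from the interval to the closed subsets of a countable power of the metric hedgehog. Finally, the proof invokes the theorem that every complete metric space embeds as a closed subset of such a power. I know of no other proof, and of no earlier answer to the two questions.

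### What is new

Call a map $P\colon H\to K$ between complex Hilbert spaces *quadratic* if
$$P(f)=Q(f,f)+Lf+c,$$
where $Q$ is bounded and complex bilinear, $L$ is bounded and complex linear, and $c\in K$. Such a map is a continuous polynomial, and hence entire.

**Theorem.** *Every complete metric space is homeomorphic to the zero set, with the norm topology, of a quadratic map between two complex Hilbert spaces.*

No separability is assumed. The theorem contains Pestov's theorem and answers both questions affirmatively. Its proof uses only a well-ordering, the triangle inequality and basic Lebesgue integration. It needs no Banach algebras, no paracompactness and no prior embedding theorem.

The idea is to well-order a dense set and to encode a point $x$ by recording, for each radius $t\in(0,1]$, the first element of that set in the ball $B(x,t)$. Quadratic equations can express that a record makes exactly one choice at almost every radius and that its choices are pairwise consistent. Completeness then shows that every such record comes from a point.

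Choosing the first nearby element is a familiar device. Versions of it appear in Rudin's proof that metric spaces are paracompact [8], in the random partitions of Calinescu, Karloff and Rabani [1], and in Dydak's construction of partitions of unity [3, §2]. The lengths of the intervals $I_a(x)$ below are an instance of Dydak's formula. Here we keep the intervals themselves, because being an indicator function is a complex polynomial condition: $f^2=f$.

## 2. Proof of the theorem

Let $(X,d)$ be a complete metric space. We may assume $X\neq\emptyset$, since otherwise a nonzero constant map will do. Write $J=(0,1]$ and $L^p=L^p(J;\mathbb C)$, and let $|\cdot|$ denote the Lebesgue measure of a set.

Fix a dense set $D\subseteq X$, for example $X$ itself, and a well-ordering $\prec$ of $D$. For $a\in D$ and $x\in X$ put
$$
\rho_a(x)=\inf\bigl(\{1\}\cup\{d(x,b): b\in D,\ b\prec a\}\bigr),
\qquad
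I_a(x)=\{t: d(x,a)<t\le\rho_a(x)\}.
$$
Each function $\rho_a$ is $1$-Lipschitz. A number $t\in J$ lies in $I_a(x)$ exactly when $a$ is the first element of $D$ in the open ball $B(x,t)$. Therefore:

$$\text{for each }x\in X,\text{ the intervals }I_a(x),\ a\in D,\text{ are disjoint and have union }J. \tag{$*$}$$

The nonempty ones have positive length, so there are countably many of them, and their lengths sum to $1$.

Let $H$ be the Hilbert direct sum $\bigoplus_{a\in D}L^2$, and define
$$
e\colon X\to H,\qquad e(x)=\bigl(\mathbf 1_{I_a(x)}\bigr)_{a\in D}.
$$
An element of $H$ has only countably many nonzero coordinates, so all sums below are countable.

### Step 1. The map $e$ is a homeomorphism onto its image

Since each $e(x)$ is a unit vector,
$$
\|e(x)-e(y)\|^2=2-2\sum_a |I_a(x)\cap I_a(y)|.
$$
Fix $x$ and let $y\to x$. As $d(\cdot,a)$ and $\rho_a$ are continuous, the term with index $a$ tends to $|I_a(x)|$. It is also bounded by $|I_a(x)|$. By dominated convergence the sum tends to $1$, so $e$ is continuous.

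If $t\in I_a(x)\cap I_a(y)$, then $d(x,y)\le d(x,a)+d(a,y)<2t$. Thus the disjoint sets $I_a(x)\cap I_a(y)$ all lie in $\{t\in J: t>d(x,y)/2\}$, which gives
$$
\|e(x)-e(y)\|^2\ge\min\{2,\ d(x,y)\}.
$$
Hence $e$ is injective and its inverse is continuous.

### Step 2. Three equations define the image

For $a,b\in D$, let $U_{ab}$ be the relatively open set of pairs $(s,t)\in J^2$ that **fail** the condition
$$
d(b,a)-t\ \le\ s\ \le\ \rho_a(b)+t. \tag{C}
$$
We claim that $f=(f_a)\in H$ belongs to $e(X)$ if and only if
$$f_a^2=f_a\quad\text{a.e., for every }a\in D, \tag{1}$$
$$\sum_a f_a^2=1\quad\text{a.e.}, \tag{2}$$
$$f_a(s)f_b(t)=0\quad\text{for a.e. }(s,t)\in U_{ab},\text{ for all }a,b\in D. \tag{3}$$

Suppose first that $f=e(x)$. Then (1) is clear, and (2) follows from $(*)$. If $s\in I_a(x)$ and $t\in I_b(x)$, then $d(x,b)<t$, so
$$
d(b,a)-t\ \le\ d(x,a)\ <\ s\ \le\ \rho_a(x)\ \le\ \rho_a(b)+t .
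$$
This proves (3).

Conversely, suppose that $f$ satisfies (1)–(3). Let $S_a\subseteq J$ be the essential support of $f_a$, that is, the set of points having no neighbourhood on which $f_a$ vanishes a.e. Since $J$ has a countable base, $f_a=0$ a.e. outside $S_a$.

*Condition* (C) *holds for every $s\in S_a$ and $t\in S_b$.* Otherwise $U_{ab}$ would contain a product $A\times B$ of open neighbourhoods of $s$ and $t$ in $J$. Then (3) would give $\int_A|f_a|\cdot\int_B|f_b|=0$, whereas both factors are positive.

By (2), for each $n\ge1$ there are $b_n\in D$ and $t_n\in S_{b_n}$ with $t_n<1/n$. The left inequality in (C) gives $d(b_n,b_m)\le t_n+t_m$. Since $X$ is complete, $b_n$ converges to some $x\in X$.

Now take any $a\in D$ and $s\in S_a$. Applying (C) with $(b,t)=(b_n,t_n)$ and letting $n\to\infty$, we get
$$
d(x,a)\le s\le\rho_a(x).
$$
So each $f_a$ vanishes a.e. outside $I_a(x)$. These intervals are disjoint, so on $I_a(x)$ equation (2) reads $f_a^2=1$ a.e. By (1), $f_a=1$ a.e. there. Thus $f=e(x)$, and the claim is proved.

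### Step 3. The equations form one quadratic map

The terms in (1) and (2) lie in $L^1$. To move them into a Hilbert space, use
$$V\colon L^1\to L^2,\qquad (Vg)(t)=\int_0^t g(u)\,du.$$
This operator has norm at most $1$, and it is injective because $(Vg)'=g$ a.e. Write $(g\otimes h)(s,t)=g(s)h(t)$, and form the Hilbert direct sum
$$K=H\oplus L^2\oplus\bigoplus_{a,b\in D}L^2(J^2).$$
Define a complex bilinear map $Q\colon H\times H\to K$ by
$$
Q(f,g)=\Bigl(\bigl(V(f_ag_a)\bigr)_a,\ \ V\Bigl(\sum_a f_ag_a\Bigr),\ \ \bigl(\mathbf 1_{U_{ab}}\cdot(f_a\otimes g_b)\bigr)_{a,b}\Bigr).
$$
Each of its three components has norm at most $\|f\|\,\|g\|$, because
$$
\sum_a\|f_ag_a\|_1\le\|f\|\,\|g\|
\qquad\text{and}\qquad
\sum_{a,b}\|f_a\otimes g_b\|_2^2=\|f\|^2\|g\|^2 .
$$
Also $\|Vf_a\|_2\le\|f_a\|_1\le\|f_a\|_2$. Hence
$$
P(f)=Q(f,f)-\bigl((Vf_a)_a,\ V\mathbf 1_J,\ 0\bigr)
$$
is a quadratic map from $H$ to $K$.

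Since $V$ is injective, $P(f)=0$ is equivalent to (1)–(3). By Step 2, $P^{-1}(0)=e(X)$, and by Step 1 this set is homeomorphic to $X$. $\qquad\blacksquare$

## 3. Remarks

**The degree is optimal.** The zero set of a polynomial map of degree at most one is empty or an affine subspace. So degree two is already needed for a space with two points.

**Size of the Hilbert spaces.** Suppose that $X$ has a dense subset of cardinality at most $\mathfrak m$, where $\mathfrak m$ is infinite. For metric spaces this is equivalent to having weight at most $\mathfrak m$ [4, §4.1]. Taking that subset as $D$ makes the Hilbert dimensions of $H$ and $K$ at most $\mathfrak m$. In particular, both are separable when $X$ is, which recovers [6, Corollary 2]. In that case an enumeration of $D$ serves as the well-ordering.

**One real equation.** Every $e(x)$ has real-valued coordinates. On the real Hilbert space of all such elements of $H$, the function $f\mapsto\|P(f)\|^2$ is a continuous real polynomial of degree at most four, with zero set $e(X)$. Thus every complete metric space is homeomorphic to the zero set of a single such polynomial on a real Hilbert space. This strengthens [6, Corollary 3], which gives an entire functional and assumes separability.

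## References

The references supply history and credit. The proof in Section 2 uses no result from them.

1. G. Calinescu, H. Karloff and Y. Rabani, *Approximation algorithms for the 0-extension problem*, SIAM J. Comput. **34** (2004/05), 358–372.
2. A. Douady, *A remark on Banach analytic spaces*, in: Symposium on Infinite-Dimensional Topology, Ann. of Math. Studies **69**, Princeton University Press, 1972, 41–42.
3. J. Dydak, *Partitions of unity*, arXiv:math/0210379.
4. R. Engelking, *General Topology*, PWN, Warsaw, 1977.
5. V. Pestov, *Douady's conjecture on Banach analytic spaces*, C. R. Acad. Sci. Paris Sér. I **319** (1994), 1043–1048; arXiv:funct-an/9406004.
6. V. Pestov, *Analytic subsets of Hilbert spaces*, Research Report RP-95-157, Victoria University of Wellington, 1995; arXiv:dg-ga/9503011.
7. J.-P. Ramis, *Sous-ensembles analytiques d'une variété banachique complexe*, Springer, 1970.
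8. M. E. Rudin, *A new proof that metric spaces are paracompact*, Proc. Amer. Math. Soc. **20** (1969), 603.
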